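# Meager Monotone Sets and Compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Blass's theorem that a downward-closed family of infinite subsets of $\omega$ is non-meager exactly when it is groupwise dense, that the meager such families form a prime, $(<\mathfrak b)$-complete ideal, and that the others form a $(<\mathfrak g)$-complete filter. Intersection with one generic set shows that every meager downward-closed family lies in a $\sigma$-compact family of co-infinite sets. This replaces the construction of finite patterns on which earlier proofs rest.

## 1. Introduction

Subsets of $\omega$ will be regarded as points of the compact space $2^\omega$. Let $\mathcal M$ be the lattice of those families $X\subseteq[\omega]^\omega$ that are *downward closed*: if $x\in X$, $y$ is infinite, and $y-x$ is finite, then $y\in X$. The meager members of $\mathcal M$ form an ideal $B_{\mathcal M}$, and $B_{\mathcal M}^+$ denotes the rest of $\mathcal M$.

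Call a subset of $2^\omega$ *small* if it is included in an $F_\sigma$ set that has no cofinite member. The cofinite sets are dense, so a closed set that avoids them is nowhere dense. Thus small sets are meager.

Our aim is to simplify the proof of the principal result of Blass [3], which consists of his Theorems 1–3, by showing directly that meager members of $\mathcal M$ are small. We assume only elementary facts about compactness and the fact that $2^\omega$ is not meager in itself.

In Section 2, we prove this and deduce the characterization of $B_{\mathcal M}^+$ by groupwise density. The same argument shows that $B_{\mathcal M}$ is prime.

In Section 3, we obtain the cardinal characteristics of $B_{\mathcal M}$ by identifying the small sets with the bounded subsets of $\omega^\omega$.

In Section 4, we comment on hereditary families and on measure.

## 2. Meager and Non-Meager Sets

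Following Blass and Laflamme [5], call $X\in\mathcal M$ *groupwise dense* if every partition of $\omega$ into finite intervals has infinitely many pieces whose union is in $X$. By downward closure, this fails exactly when, for some such partition, each member of $X$ includes only finitely many pieces.

The equivalence of (1) and (3) below is Theorem 1 of [3]. It goes back to Jalali-Naini [7] and Talagrand [8]. The earlier proofs known to us construct, interval by interval, a set that escapes a given sequence of nowhere dense sets. In [3], each interval receives a pattern of zeros and ones, produced by an inner recursion through all possible initial segments. The textbook treatments put this work into a combinatorial description of arbitrary meager sets [2, Theorem 2.2.4], [4, Section 5]. The leanest version we have seen, in [6, Lemma 3.2], first chooses intervals long enough to extend every initial segment suitably. It then runs a second recursion inside each infinite union of them.

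Condition (2) is known as a reformulation of Talagrand's theorem; see [1, Section 2]. We reach it first, with no intervals or patterns, after which (3) is a standard application of compactness. That a meager set can be translated off a countable set is also a familiar observation. The step we have not found in earlier work is to combine that observation with the map $x\mapsto x\cap z$.

**Theorem 1.** *For $X\in\mathcal M$, the following are equivalent.*

1. *$X$ is meager.*
2. *$X$ is small.*
3. *$X$ is not groupwise dense.*

*Proof.* (1)⇒(2). Let $F$ be a meager $F_\sigma$ set containing all members of $X$ and all finite sets. Its translates $\{x\mathbin\triangle s\mid x\in F\}$, for finite $s$, are countably many meager sets, so some $z$ lies in none of them. That is, no finite modification of $z$ is in $F$. Put
$$K=\{x\in 2^\omega\mid x\cap z\in F\}.$$
This is an $F_\sigma$ set, since $x\mapsto x\cap z$ is continuous. It includes $X$ by downward closure, and it has no cofinite member by the choice of $z$.

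(2)⇒(3). Cover $X$ by closed sets $K_0\subseteq K_1\subseteq\cdots$ without cofinite members. For any $n$ and $a$, the compact sets $\{x\in K_n\mid [a,b]\subseteq x\}$, for $b\ge a$, decrease and have empty intersection, so one of them is empty. We can therefore cut $\omega$ into consecutive finite intervals $I_n$ such that no member of $K_n$ includes $I_n$. A member of $K_m$ then includes no $I_n$ with $n\ge m$.

(3)⇒(1). If the partition $\{I_n\}$ witnesses (3), then $X$ is covered by the closed sets $\{x\mid(\forall n\ge m)\ I_n\not\subseteq x\}$, for $m\in\omega$. These have no cofinite members, so $X$ is meager. ∎

The set $z$ can be taken from any non-meager family. This freedom gives primality at once, whereas [3] obtains it by way of groupwise density and the cardinal $\mathfrak g$.

**Corollary.** *The ideal $B_{\mathcal M}$ is prime: if $X,Y\in\mathcal M$ and $X\cap Y$ is meager, then $X$ or $Y$ is meager.*

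*Proof.* Suppose $Y$ is not meager. Apply the proof of (1)⇒(2) to $X\cap Y$, choosing $z$ in $Y$. For every $x\in X$, the set $x\cap z$ is finite or belongs to $X\cap Y$. So the small set $K$ includes all of $X$. ∎

Let $\mathfrak g$ be the least cardinality of a collection of groupwise dense families with no common member [5]. For the next theorem we keep the argument of [3], which is already brief.

**Theorem 2.** *$B_{\mathcal M}^+$ is closed under intersections of fewer than $\mathfrak g$ members, and so is a $(<\mathfrak g)$-complete filter.*

*Proof.* By Theorem 1, we may consider fewer than $\mathfrak g$ groupwise dense families $G_i$ and prove their intersection groupwise dense. Given a partition of $\omega$ into consecutive finite intervals $I_n$, put $u(a)=\bigcup_{n\in a}I_n$. The map $u$ preserves unions, finiteness, infiniteness and almost-inclusion, and it carries interval partitions to interval partitions. Hence each $u^{-1}(G_i)$ is groupwise dense. These families have a common member $a$, and $u(a)$ is a union of infinitely many $I_n$ that lies in every $G_i$. ∎

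## 3. Cardinal Characteristics

Let $J$ consist of all subsets of members of $B_{\mathcal M}$. The four characteristics of $B_{\mathcal M}$ studied in [3] are those of this ideal of sets:

- $\mathbf{add}$ is the least number of members of $J$ whose union is not in $J$.
- $\mathbf{cov}$ is the least number of members of $J$ that cover $\bigcup J$.
- $\mathbf{unif}$ is the least size of a subset of $\bigcup J$ that is not in $J$.
- $\mathbf{cof}$ is the least size of a subfamily of $J$ cofinal under inclusion.

For $f,g\in\omega^\omega$, write $f\le^*g$ if $f(n)\le g(n)$ for all large $n$. As usual, $\mathfrak b$ and $\mathfrak d$ are the least sizes of an unbounded and of a cofinal (dominating) set in this ordering.

A subset of $\omega^\omega$ is bounded exactly when it lies in a $\sigma$-compact set. To recall the proof of this classical fact, let $L_0\subseteq L_1\subseteq\cdots$ be compact and let $g(n)$ bound the $n$th coordinate on $L_n$. Then $g$ bounds $\bigcup_nL_n$. Conversely, $\{f\mid f\le^*g\}$ is covered by the compact sets $\{f\mid(\forall n)\ f(n)\le g(n)+m\}$, for $m\in\omega$.

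Blass computes the four characteristics by means of three auxiliary constructions and two lemmas. He then remarks that the values agree with those for the $\sigma$-compact subsets of $\omega^\omega$. Condition (2) of Theorem 1 turns his remark into a proof.

**Theorem 3.** *For $B_{\mathcal M}$ we have $\mathbf{add}=\mathbf{unif}=\mathfrak b$ and $\mathbf{cov}=\mathbf{cof}=\mathfrak d$. In particular, $B_{\mathcal M}$ is $(<\mathfrak b)$-complete.*

*Proof.* If $L\subseteq2^\omega$ is compact and has no cofinite member, then the same holds for each of the continuous images
$$\{(x\cup[0,m))\cap w\mid x\in L,\ w\in2^\omega\},\qquad m\in\omega,$$
of $L\times2^\omega$. These cover the downward closure of $L$. So the downward closure of a small set is small. By Theorem 1, $J$ therefore consists exactly of the small subsets of $[\omega]^\omega$.

The map
$$f\longmapsto 1^{f(0)}\,0\,1^{f(1)}\,0\,1^{f(2)}\,0\cdots$$
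is a homeomorphism from $\omega^\omega$ onto the space of co-infinite sets, so it matches bounded sets with small sets. It thus identifies $J$ with the ideal of bounded subsets of
$$E=\{f\in\omega^\omega\mid f\text{ is not eventually }0\}.$$

For this ideal the values come from the definitions. A union of fewer than $\mathfrak b$ bounded sets is bounded, and $E$ has an unbounded subset of size $\mathfrak b$. Hence $\mathfrak b\le\mathbf{add}\le\mathbf{unif}\le\mathfrak b$. Bounds for the members of a cover of $E$ form a dominating family, and the sets $\{f\in E\mid f\le^*g\}$, with $g$ in a dominating family, are cofinal in the ideal. Hence $\mathfrak d\le\mathbf{cov}\le\mathbf{cof}\le\mathfrak d$. ∎

## 4. Variants

The proof of Theorem 1 never adds an element to a member of $X$. So it applies to any $X\subseteq2^\omega$ that is closed under subsets, whether or not it is closed under finite modifications. It shows that such an $X$ is meager if and only if, for some partition of $\omega$ into finite intervals, each member of $X$ includes only finitely many pieces. This is the theorem of Jalali-Naini and Talagrand in its form for hereditary families.

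The proof of the Corollary also indicates why measure behaves differently. Let $\mu_p$ be the product measure under which each integer is chosen with probability $p$. The map $(x,z)\mapsto x\cap z$ carries $\mu_{1/2}\times\mu_{1/2}$ to $\mu_{1/4}$. Suppose $X,Y\in\mathcal M$, and let $F$ be a Borel $\mu_{1/4}$-null set containing all members of $X\cap Y$ and all finite sets. By Fubini's theorem, $\{x\mid x\cap z\in F\}$ is $\mu_{1/2}$-null for $\mu_{1/2}$-almost every $z$. If $Y$ is not $\mu_{1/2}$-null, we can choose such a $z$ in $Y$, and then $X$ is $\mu_{1/2}$-null.

So two members of $\mathcal M$ with positive outer $\mu_{1/2}$-measure meet in a set of positive outer $\mu_{1/4}$-measure. The change of measure has no counterpart for category. It cannot be avoided in ZFC, since under the continuum hypothesis the intersection can be $\mu_{1/2}$-null [3, Theorem 6].

## References

1. T. Banakh and L. Zdomskyy, *Non-meager free sets for meager relations on Polish spaces*, arXiv:1304.2042 (2013).
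2. T. Bartoszyński and H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
3. A. Blass, *Baire category for monotone sets*, arXiv:math/9405203 (1994).
4. A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, 2010.
5. A. Blass and C. Laflamme, *Consistency results about filters and the number of inequivalent growth types*, J. Symbolic Logic **54** (1989), 50–56.
6. J. He, Y. Zhou, and J. Zhuang, *Closed maximal eventually different families for $\boldsymbol\Sigma^0_3$ and weakly Farah ideals*, arXiv:2610.28275 (2026).
7. S.-A. Jalali-Naini, *The Monotone Subsets of Cantor Space, Filters and Descriptive Set Theory*, doctoral thesis, Oxford, 1976.
8. M. Talagrand, *Compacts de fonctions mesurables et filtres non mesurables*, Studia Math. **67** (1980), 13–43.
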